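# Naturality of the LOSS invariant under arbitrary positive contact surgery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wan proved that the LOSS invariant is natural under contact $(+n)$-surgery, with negative stabilization, on a knot in a rational homology sphere. We prove naturality for surgery on any link with rationally null-homologous components in any contact 3-manifold, for all positive rational coefficients and all choices of stabilization. We identify the Spin$^c$ structure exactly. With no homological hypothesis, we compute the image of the invariant in every Spin$^c$ structure. This gives a sharp threshold: for a knot of infinite order and divisibility $d$, naturality holds for coefficients $r\le d$ and can fail for every $r>d$. The same results hold for the closed and sutured contact invariants. As an application, we decide for every positive contact surgery on a knot in the standard $S^3$ whether its contact invariant vanishes.

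## 1. Introduction

Floer groups have coefficients in $\mathbb F=\mathbb Z/2$. Contact $r$-surgery depends on a tight structure on the surgery torus, or equivalently on a choice of stabilizations [DGS]. We write $\xi_r^-$ for the choice in which all stabilizations are negative.

### 1.1 Previous results

* Ozsváth and Stipsicz [OSt] proved that the LOSS invariant $\mathfrak L(L)$ of [LOSS] is natural under contact $(+1)$-surgery. This was extended to links $L$ in [T] and to rationally null-homologous $L$ in [LWZ].
* Wan [W] proved naturality of $\mathfrak L$ for $\xi_n^-$, where $n$ is a positive integer and the surgery knot lies in a rational homology sphere. He identified the Spin$^c$ structure when the surgered manifold is also a rational homology sphere.
* For the contact invariant $c(\xi)$ only, Mark and Tosun [MT], building on [B, LS], treated $\xi_r^-$ for rational $r>0$ and a null-homologous knot. They identified the Spin$^c$ structure up to conjugation, assuming that both contact structures have torsion Chern class.
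* Golla [G] and Mark–Tosun [MT] decided when $c(\xi_r^-)\neq0$ for knots in $S^3$, for integral and rational $r>0$ respectively. Min and Varvarezos [MV] treated $\xi_n^-$ for knots in L-spaces.

These are the strongest results I know of. In particular, the later papers [WZ, LWZ] use naturality in these forms.

### 1.2 New results

Let $(M,\xi)$ be a compact connected cooriented contact 3-manifold. We treat the following invariants $\mathcal I\in\mathcal H(M)$ simultaneously.

| Setting | $\mathcal H(M)$ | $\mathcal I$ |
|---|---|---|
| $M$ closed, $L$ an oriented Legendrian knot | $HFK^-(-M,L)$ or $\widehat{HFK}(-M,L)$ | $\mathfrak L(L)$ or $\widehat{\mathfrak L}(L)$ |
| $M$ closed | $\widehat{HF}(-M)$ | $c(\xi)$ |
| $\partial M$ nonempty and convex | $SFH(-M,-\Gamma)$ | $EH(\xi)$ |

Transverse knots are included by Legendrian approximation.

Let $S=S_1\cup\dots\cup S_m$ be an oriented Legendrian link disjoint from $L$. Perform contact $r_j$-surgery on each $S_j$, where $r_j=p_j/q_j>0$, using **any** tight structure $\zeta_j$ on the surgery torus. Call the result $M'$ and its invariant $\mathcal I'$. Each $\zeta_j$ has an Euler number $e(\zeta_j)$, computed in Lemma 2.1. It equals $p_j-1$ for the all-negative choice.

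For each component write
$$r_j=[k_1,\dots,k_\ell]=k_1-1/(k_2-\cdots),\qquad k_1\geq1,\quad k_2,\dots,k_\ell\ge2 .$$
Attach 2-handles along $S_j$, with framing $k_1$ relative to the contact framing, and along a chain of successive meridians with framings $k_2,\dots,k_\ell$. This gives a cobordism $X:M\to M'$. For integer coefficients it is the usual trace. We write $F_{X,\mathfrak s}:\mathcal H(M)\to\mathcal H(M')$ for the map induced by $-X$. Put
$$H_S=\{(\phi(S_1),\dots,\phi(S_m)):\phi\in H^1(M,\partial M;\mathbb Z)\}\subset\mathbb Z^m .$$

**Theorem A (naturality).** *Suppose that*
$$\text{every nonzero } n\in H_S \text{ has } |n_j|\ge r_j \text{ for some } j. \tag{$*$}$$
*This holds for all coefficients if every $S_j$ is rationally null-homologous. Then there is an explicit Spin$^c$ structure $\mathfrak s$ on $X$, independent of $L$, such that*
$$F_{X,\mathfrak s}(\mathcal I)=\mathcal I' .$$
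*If $S_j$ bounds a rational 2-chain $\Omega$, and $\widetilde\Omega$ is $q_j\Omega$ capped off with the meridian disc of the surgery torus, then*
$$\langle c_1(\mathfrak s),\widetilde\Omega\rangle=q_j\operatorname{rot}_\Omega(S_j)+e(\zeta_j).$$

Wan's main theorem and his formula $\operatorname{rot}(S)+n-1$ are the case of a single knot in a rational homology sphere, with an integer coefficient and negative stabilization.

Theorem A follows from a formula that needs no hypothesis. Every Spin$^c$ structure $\mathfrak s$ on $X$ extending $\mathfrak s_\xi$ is represented by a plane field that equals $\xi$ on $M$ and away from the surgery region (§2.2). The chain $k_2,\dots,k_\ell$ alone defines a cobordism $C_j$ from $S^3$ to a lens space. Put $\varepsilon(\mathfrak s)=1$ if each $(-C_j,\mathfrak s)$ induces a nonzero map on $\widehat{HF}$, and $\varepsilon(\mathfrak s)=0$ otherwise. For integer surgeries $\varepsilon=1$.

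**Theorem B (all Spin$^c$ structures).** *There are classes $\mathcal I_e\in\mathcal H(M')$, indexed by $e\in\mathbb Z^m$ with $e_j\equiv p_j-1\pmod 2$, with the following properties.*

1. *$\mathcal I_e=0$ unless $|e_j|<p_j$ for all $j$.*
2. *For every choice of the $\zeta_j$, we have $\mathcal I'=\mathcal I_{(e(\zeta_1),\dots,e(\zeta_m))}$.*
3. *If $\mathfrak s$ is represented as above, with Euler numbers $e_j$ on the surgery tori of $M'$, then*
$$F_{X,\mathfrak s}(\mathcal I)=\varepsilon(\mathfrak s)\sum_{n\in H_S}\mathcal I_{(e_1+2q_1n_1,\ \dots,\ e_m+2q_mn_m)} .$$

For knots, condition $(*)$ is the best possible.

**Theorem C (sharpness).** *Let $S$ be a knot with $H_S=d\mathbb Z$, where $d\ge1$. Suppose that contact $(+1)$-surgery on $S$ has nonzero invariant. Then some $F_{X,\mathfrak s}$ takes $\mathcal I$ to the invariant of $\xi_r^-$ if and only if $r\le d$. For every $d\geq1$ such knots exist in closed Stein fillable manifolds, for each of $c$, $\mathfrak L$ and $\widehat{\mathfrak L}$.*

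Finally, we extend the Golla–Mark–Tosun criterion to all stabilization choices. Here $\tau$ and $\epsilon$ are the usual concordance invariants [H].

**Theorem D.** *Let $\xi'$ be any contact $p/q$-surgery, with $p/q>0$, on a Legendrian knot $K\subset(S^3,\xi_{std})$. Let $e$ be its Euler number and put $P=p+q\operatorname{tb}(K)$. Then $c(\xi')\ne0$ if and only if*
$$|q\operatorname{rot}(K)+e|<P-q(2\tau(K)-1)$$
*and either $\epsilon(K)=1$, or $\epsilon(K)=0$ and $P\ge0$.*

**Method and credits.** Instead of capping off open books, we compute inside the surgery torus and transport the answer by the gluing maps of Honda–Kazez–Matić [HKM2], in the form given by Juhász–Zemke [JZ]. In the sutured theory, compatibility of gluing with cobordism maps is part of Juhász's functoriality theorem [J]. We prove the version we need, which includes $HFK^-$, by a corner count of the kind used in [B, OSt, W]. Gluing maps were applied to positive surgeries in [G, MV] and to the LOSS invariant in [SV, EVZ]. The picture in §5 is suggested by immersed curves [HRW]. The independence argument for Theorem C is modelled on [P1].

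## 2. Euler numbers and Spin$^c$ structures

### 2.1 The surgery torus

First let $S$ be a knot. Let $V$ be a standard neighbourhood, with boundary $T$, meridian $\mu$ and contact longitude $\lambda$. For $s=a/b\in(0,\infty]$ in lowest terms, let $V_s$ be the solid torus bounded by $T$ in which $a\mu+b\lambda$ bounds. Thus $V_\infty=V$. The sutures of $V_s$ are the two dividing curves of $T$, which are parallel to $\lambda$. Orient the meridian disc $D_s$ so that $\partial D_s=-(a\mu+b\lambda)$.

Let $v$ be a nowhere-zero section of $\xi|_V$ extending the tangent field of $S$. For an oriented plane field $\eta$ on $V_s$ that equals $\xi$ along $T$, let $e(\eta)$ be the Euler number of $\eta|_{D_s}$ relative to $v$. Relative Spin$^c$ structures on $V_s$ form a torsor over $H^2(V_s,T)=\mathbb Z$, and a generator changes $e$ by $2$. So $e$ classifies them.

We recall the description of contact $p/q$-surgery from [DGS]. It takes place inside $V$. If $p=1$, it is $(+1)$-surgery on $q$ push-offs of $S$. If $p\ge2$, let $c$ be least with $cp>q$, and write
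$$\frac{p}{cp-q}=[h_1,\dots,h_N],\quad h_i\ge2,\qquad f_1=h_1-1,\quad f_i=h_i-2\ \ (i\ge2).$$
One performs $(+1)$-surgery on $c$ push-offs of $S$ and $(-1)$-surgery on knots $K_1,\dots,K_N$. Here $K_i$ is a push-off of the preceding knot, stabilized $f_i$ more times. Let $\sigma_i$ be the number of negative minus the number of positive stabilizations among these $f_i$. Define
$$n_0=p,\qquad n_1=cp-q,\qquad n_{i+1}=h_in_i-n_{i-1},$$
so that $n_0>n_1>\dots>n_N=1$ and $n_{N+1}=0$.

**Lemma 2.1.** *The resulting structure $\zeta$ has $e(\zeta)=\sum_i n_i\sigma_i$, the sum being empty if $p=1$. Consequently $e(\zeta)\equiv p-1\pmod 2$ and*
$$p-2q<|e(\zeta)|\le p-1 .$$
*The all-negative and all-positive choices give $p-1$ and $1-p$ respectively.*

*Proof.* For each component of the surgery link, let $\lambda_i,\mu_i$ be its contact longitude and meridian, and let $\rho_i$ be the winding number of its tangent field relative to $v$. In a contact $(\pm1)$-surgery the tangent trivialization extends over the new solid torus [DGS, §3]. So the disc bounded by $\lambda_i\pm\mu_i$ has Euler number $-\rho_i$ relative to $v$. It follows that $e(\zeta)=\sum w_i\rho_i$ whenever
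$$p\mu+q\lambda=\sum w_i(\lambda_i\pm\mu_i)$$
in the homology of the link exterior in $V$.

This relation says that $\sum w_i=q$ and $Qw=(p,\dots,p)$, where $Q$ is the linking matrix with $\lambda$ as zero framing. The matrix $Q$ is block diagonal. It is the identity on the $(+1)$-components. On the $K_i$ it has entries $-\delta_{ij}-\sum_{l\le\min(i,j)}f_l$.

Give each $(+1)$-component weight $p$. This settles the case $p=1$. For $p\geq 2$, give $K_i$ weight $w_i=n_{i+1}-n_i$. The weights sum to $cp-n_1=q$. The recursion gives
$$\sum_{l\le i}f_ln_l=p+n_{i+1}-n_i, \tag{1}$$
so $(Qw)_i=-w_i+\sum_{l\le i}f_ln_l=p$. The winding number is zero on the $(+1)$-components and is $-\sum_{l\le i}\sigma_l$ on $K_i$. Hence $e(\zeta)=\sum n_l\sigma_l$.

Equation (1) with $i=N$ reads $\sum f_ln_l=p-1$. This gives the parity, the upper bound and the extreme values. The lower bound is trivial if $p<2q$. If $p\ge2q$, then $n_1=p-q$ and $f_1=1$, so $|e(\zeta)|\ge n_1-(p-1-n_1)=p-2q+1$. ∎

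Thus the relative Spin$^c$ structures on $V_{a/b}$ are labelled by the integers congruent to $a-1$ modulo $2$.

### 2.2 The cobordism

A *descending path* is a sequence $\infty\ge s_0>\dots>s_\ell>0$, with $s_i=a_i/b_i$ and $a_{i-1}b_i-a_ib_{i-1}=1$. Then $V_{s_i}$ is an integral surgery on the core of $V_{s_{i-1}}$. Let $X_V$ be the composite trace and $Z_V=T\times I$ its vertical boundary. Spin$^c$ structures on traces are always taken relative to the vertical boundary.

After a ball is removed from each 2-handle, $X_V$ is a regular neighbourhood of the union of $T\times I$ and the level solid tori $V_{s_i}$. Hence
$$H^2(X_V,Z_V)\cong\bigoplus_{i=0}^{\ell}H^2(V_{s_i},T). \tag{2}$$
Choose plane fields on the $V_{s_i}$ with Euler numbers $\mathbf u=(u_0,\dots,u_\ell)$, and use $\xi$ along $T\times I$. Off the balls this gives a plane field with trivial normal bundle. It defines a Spin$^c$ structure $\mathfrak t(\mathbf u)$ whose Chern class is the Euler class of the plane field. By (2), every Spin$^c$ structure on $X_V$ arises from exactly one $\mathbf u$.

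For $|u|<a$ with $u\equiv a-1\pmod 2$, put
$$J(a/b,u)=\Big(\frac{u-1}{a},\frac{u+1}{a}\Big).$$
These $a$ intervals subdivide $(-1,1)$. Call $\mathbf u$ *coherent* if $|u_i|<a_i$ for all $i$ and consecutive intervals $J(s_i,u_i)$ intersect. Any single term with $|u_i|<a_i$ extends to a coherent sequence: choose an irrational point of its interval, and take the intervals containing that point.

Now take $s_0=\infty$ and $s_i=[k_1,\dots,k_i]$. This is a descending path ending at $r$. By slam dunks, $X$ is the union of $X_V$ and $(M\setminus V)\times I$. Write $\mathfrak t\cup\xi$ for the extension of $\mathfrak t$ by $\xi$. For $u_0=0$, put
$$\mathfrak s(\mathbf u)=\mathfrak t(\mathbf u)\cup\xi .$$
For a link we do this for all components at once, and $V$, $T$, $X_V$ denote disjoint unions.

Let $\widehat D_i$ be $D_{s_i}$ extended vertically along $T\times I$ down to $M$. If $S=\partial\Omega$, form a cycle $\widetilde\Omega_i$ from $b_i\Omega$, the disc $\widehat D_i$, and a chain in $V$ with boundary $a_i\mu+b_i\lambda-b_iS$. Since $v$ does not vanish on the last chain,
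$$\langle c_1(\mathfrak s(\mathbf u)),\widetilde\Omega_i\rangle=b_i\operatorname{rot}_\Omega(S)+u_i. \tag{3}$$
The class in Theorem A is $\widetilde\Omega=\widetilde\Omega_\ell$.

**Lemma 2.2.** *Every Spin$^c$ structure on $X$ extending $\mathfrak s_\xi$ has the form $\mathfrak s(\mathbf u)$. Each fibre of $\mathbf u\mapsto\mathfrak s(\mathbf u)$ is a free orbit of $H_S$, where $n\in H_S$ changes the last term of the $j$-th sequence by $2q_jn_j$.*

*Proof.* Let $Z=\partial M\times I$. By excision,
$$G=H^2(X_V,V\cup Z_V)=H^2(X,M\cup Z).$$
This group acts transitively on the $\mathfrak t(\mathbf u)$ with $u_0=0$. The action is free because $H^1(V,T)=0$. It also acts transitively on the extensions of $\mathfrak s_\xi$ to $X$, with stabilizer $\delta H^1(M,\partial M)$. The map $\mathfrak t\mapsto\mathfrak t\cup\xi$ is equivariant.

The class $\delta\phi$ evaluates on a relative cycle as $\phi$ evaluates on its boundary. The attaching circles are the $S_j$ and some unknots, so the stabilizer is isomorphic to $H_S$. For the $j$-th component, $\delta\phi(\widehat D_\ell)=-q_j\phi(S_j)$. So $-\delta\phi$ changes $u_\ell$ by $2q_j\phi(S_j)$. ∎

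## 3. Floer-theoretic background

Let $(\Sigma,\alpha,\beta)$ be a diagram of a balanced sutured manifold $N$, with $\Sigma$ oriented as the boundary of the $\alpha$ side. Contact classes lie in the homology of $CF(\Sigma,\beta,\alpha)$, which we abbreviate $SFH(-N)$. We label its summands so that $EH(\eta)$ lies in the summand of the oriented plane field $\eta$. Other orientation conventions conjugate all labels, in dimensions three and four simultaneously. We use the following facts.

**(F1) Surgery maps** [OS, J]. The maps of the trace of a framed link are computed by any admissible subordinate triple $(\Sigma,\gamma,\beta,\alpha)$. For each link component, a meridian $\beta_i$ and a framing curve $\gamma_i$ meet once. These pairs lie in disjoint punctured tori, and the other $\gamma_i$ are small translates of the $\beta_i$. The map $F_{X,\mathfrak s}$ is the $\mathfrak s$-part of $f(\Theta\otimes\cdot)$. Here $\Theta$ is the top generator, and $f$ counts holomorphic triangles with sides $\gamma,\beta,\alpha$ in clockwise order. If the link is split in two, the composite of the maps for $\mathfrak s_1,\mathfrak s_2$ is the sum of the maps for all $\mathfrak s$ restricting to them.

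**(F2) Changes of diagram** [JTZ]. The canonical isomorphisms between diagrams are composites of stabilization maps, diffeomorphisms, and triangle maps $f(\Theta\otimes\cdot)$ of admissible triples in which $\gamma$ differs from $\beta$ by isotopies and handleslides, together with the analogous maps for $\alpha$.

**(F3) Contact handles** [HKM2, JZ]. A contact 1-handle adds a band to $\Sigma$, and its map $\iota$ is the identity on generators. A contact 2-handle is attached along a curve that the sutures cut into two arcs. Lift these arcs to $\Sigma\setminus\alpha$ and $\Sigma\setminus\beta$, and attach a band at their endpoints. Close the arcs up to curves $\alpha_0,\beta_0$ that cross once in the band, at a point $c$, as in §4. Then $\iota(\mathbf x)=\mathbf x\cup c$. In both cases $\iota$ is a chain map, commutes on homology with changes of diagram and of the arcs, and takes $EH$ to $EH$.

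**(F4) Nonvanishing** [HKM1, Proposition 4.4 and Theorem 4.5]. A submanifold of $(S^3,\xi_{std})$ with convex boundary has $EH\ne0$. Legendrian surgery preserves the nonvanishing of $EH$.

**(F5) Knot complements** [SV]. Suppose $L$ is homologically essential on a page $R$ of a supporting open book with monodromy $\varphi$. Then $(R,R\setminus\nu(L),\varphi)$ is a partial open book for the complement of a standard neighbourhood of $L$.

For closed $M$, deleting a disc around the basepoint $z$ gives a sutured diagram of $M$ minus a ball. This identifies $\widehat{HF}$ with $SFH$ and $c$ with $EH$ [HKM1], and it identifies the Spin$^c$ structures on traces.

The complex $CFK^-$ and its maps are obtained from this sutured diagram by weighting each curve by $U^{n_w}$. Setting $U=0$ gives $\widehat{CFK}$. We label Spin$^c$ structures using $z$. Admissibility of the sutured diagram makes all sums finite, so no hypothesis on the homology class of $L$ is needed. The class $\mathfrak L$ is represented by the usual open book generator.

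## 4. Reduction to the surgery torus

For a union $N$ of solid tori filling $T$, let $M_N$ be the result of replacing $V$ by $N$.

**Proposition 4.1.** *There are linear maps $\Phi_N:SFH(-N)\to\mathcal H(M_N)$ with the following properties.*

*(a) For a contact structure $\zeta$ on $N$ that agrees with $\xi$ along $T$, the class $\Phi_N(EH(\zeta))$ is the invariant of $\zeta\cup\xi$.*

*(b) Let $X_N:N\to N'$ be the trace of a framed link in $N$, and let $X:M_N\to M_{N'}$ be the trace of the same link. Then*
$$F_{X,\mathfrak s}\circ\Phi_N=\Phi_{N'}\circ\sum_{\mathfrak t\cup\xi=\mathfrak s}F_{X_N,\mathfrak t}.$$

The proof takes three lemmas.

Let $(\Sigma,\gamma,\beta,\alpha)$ be an admissible sutured triple. Attach a band to obtain $\Sigma^+$. Model the band as $\{|x|\le10,\ |y|\le100\}$, with its horizontal sides in $\partial\Sigma^+$. Add closed curves $\alpha_0,\beta_0,\gamma_0$, disjoint from $\alpha,\beta,\gamma$ respectively, that meet the band in the lines
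$$\alpha_0:\ y=0,\qquad \beta_0:\ y=2x-2,\qquad \gamma_0:\ y=x .$$
These lines bound a triangle $\Delta$ with vertices $c\in\alpha_0\cap\beta_0$, $c'\in\alpha_0\cap\gamma_0$ and $\theta\in\beta_0\cap\gamma_0$.

Let $\iota$ adjoin $c$ or $c'$ to a generator, as appropriate. For a generator $\mathbf v$ of the extended $(\gamma,\beta)$ diagram, put $\pi(\mathbf v)=\mathbf v\setminus\theta$ if $\theta\in\mathbf v$, and $\pi(\mathbf v)=0$ otherwise.

**Lemma 4.2.** *The extended triple is admissible, and*
$$f(\mathbf v\otimes\iota\mathbf x)=\iota f(\pi\mathbf v\otimes\mathbf x). \tag{4}$$
*The contributing domains are the sums $\psi+\Delta$, where $\psi$ is a contributing domain in $\Sigma$.*

*Proof.* Consider a nonnegative domain with inputs $\mathbf v,\iota\mathbf x$ and output $\mathbf y$. It has multiplicity zero above and below all three lines. Let $m_0$ be its multiplicity on $\Delta$. At the right end of the band, let $m_1$ be its multiplicity between $\alpha_0$ and $\gamma_0$, and $m_2$ its multiplicity between $\gamma_0$ and $\beta_0$. Define $m_3,m_4$ likewise at the left end.

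Let $\delta,\delta'\in\{0,1\}$ record whether $\theta\in\mathbf v$ and whether $c'\in\mathbf y$. The corner conditions at $c,\theta,c'$ are
$$m_0-m_1-m_4=1,\qquad m_0+m_2-m_1=\delta,\qquad m_0+m_3-m_4=\delta' .$$
The first two give $m_2+m_4=\delta-1$. So $\delta=1$ and $m_2=m_4=0$. Then $m_0=1+m_1$ and $m_0+m_3\le1$. So $m_0=\delta'=1$ and $m_1=m_3=0$.

After subtracting $\Delta$, the domain vanishes on the band and has no corners on the new curves. It therefore has no boundary on them, and is a domain $\psi$ of the original triple. The supports of $\psi$ and $\Delta$ are disjoint, so the moduli space is a product. The triangle $\Delta$ has a unique holomorphic representative. This proves (4).

For a nonnegative periodic domain the three right-hand sides are zero, which forces all $m_i=0$. The domain then comes from $\Sigma$, so it is zero. ∎

Now let $Y$ be closed, and let $Y(L)$ be the complement of a standard neighbourhood of a Legendrian knot $L$. Attaching a contact 2-handle along a meridian gives $Y$ minus a Darboux ball. In the extended diagram, place $w$ in the band, in the region labelled $m_1$ or $m_3$. The knot determined by $w$ and $z$ is the cocore of the band, closed up through $z$. This is $L$. The two positions of $w$ give the two orientations, and we choose the one prescribed by [LOSS].

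**Lemma 4.3.** *The map $\iota$ induces a well-defined map $SFH(-Y(L))\to HFK^-(-Y,L)$ taking $EH$ to $\mathfrak L(L)$. The same holds for $\widehat{HFK}$ and $\widehat{\mathfrak L}$.*

*Proof.* The corner condition at $c$ forces a nonnegative domain starting at $\iota\mathbf x$ to vanish on the band. Such a domain misses $w$, so $\iota$ is a chain map to $CFK^-$. It commutes with diffeomorphisms, and with stabilizations performed away from the arcs.

Suppose $\gamma$ differs from $\beta$ by isotopies and handleslides, and $\gamma_0$ is built from any lift of the same attaching arc as $\beta_0$. In the extended $(\gamma,\beta)$ diagram, $w$ lies in a boundary region. So the top class $\Theta^+$ that defines the change of diagram in $CFK^-$ is the sutured top class. The domains in Lemma 4.2 miss $w$, so (4) holds in $CFK^-$. We must check that $\pi(\Theta^+)$ is the top class.

The map $\pi$ is the transpose of the contact 2-handle map for the sutured diagram $(\Sigma,\beta,\gamma)$. By (F3), we may therefore check this when $\gamma\cup\gamma_0$ is a small translate of $\beta\cup\beta_0$. In that case the differentials vanish, and the two thin bigons between $\gamma_0$ and $\beta_0$ start at $\theta$. Hence $\Theta^+=\Theta\cup\theta$, as required.

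Changes on the $\alpha$ side follow by reversing both the orientation of $\Sigma$ and the order of the curves. By (F2), the map is well defined.

Finally, take a LOSS diagram, in which $L$ meets only the first basis arc. Draw $L$ on the page through $z$ and the first coordinate $x_1$ of the LOSS generator. Delete a neighbourhood of $L$ and the first pair of curves. By (F5), this leaves a diagram for $Y(L)$ in which the remaining coordinates represent $EH$. The LOSS diagram is its 2-handle extension, with $c=x_1$. Thus $\iota(EH)=\mathfrak L(L)$. Setting $U=0$ gives the hat version. ∎

**Lemma 4.4.** *Let $N_1=N_0\cup h$, where $h$ is a contact 1- or 2-handle with contact structure $\xi$. Let $X_0\subset X_1$ be the traces of a framed link in $N_0$. Then*
$$F_{X_1,\mathfrak s}\circ\iota=\iota\circ\sum_{\mathfrak t\cup\xi=\mathfrak s}F_{X_0,\mathfrak t}.$$
*This also holds for the maps of Lemma 4.3.*

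*Proof.* Take a subordinate triple for $X_0$. For a 1-handle, adding the band gives a subordinate triple for $X_1$ with the same triangles. Put $\psi^+=\psi$ in this case.

For a 2-handle, choose $\beta_0$ to avoid the punctured tori of (F1), and let $\gamma_0$ be its small translate. The extended triple is subordinate to the same link and has top generator $\Theta\cup\theta$. By Lemma 4.2, the contributing classes correspond under $\psi\mapsto\psi^+=\psi+\Delta$, with equal counts. They miss $w$ if it is present.

It remains to prove that $\mathfrak s(\psi^+)=\mathfrak s(\psi)\cup\xi$. We have $X_1=X_0\cup(h\times I)$. In the diagram, $h$ is the thickened band, together with the handles along $\alpha_0,\beta_0$ if these are present. Let $Z_1$ be the vertical boundary of $X_1$. Since $h$ is a 3-ball,
$$H^2(X_1,X_0\cup Z_1)=H^2(h\times I,\partial h\times I)=0 .$$
So a relative Spin$^c$ structure on $X_1$ is determined by its restriction to $X_0$, relative to $X_0\cap Z_1$.

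The plane field defining the Spin$^c$ structure of a triangle consists of the tangent planes to the Heegaard surface and to the level surfaces of the compression bodies, modified near a surface determined by the triangle [J]. The component of this surface that comes from $\Delta$ lies in $h\times I$. On $X_0$, the constructions for $\psi^+$ and $\psi$ therefore coincide, including their boundary values on $X_0\cap Z_1$. So $\mathfrak s(\psi^+)$ restricts to $\mathfrak s(\psi)$. By definition, so does $\mathfrak s(\psi)\cup\xi$. ∎

*Proof of Proposition 4.1.* In the three settings of §1.2, let $M^\circ$ be, respectively, $M(L)$, the complement of a Darboux ball, or $M$. Then $E=M^\circ\setminus\operatorname{int}V$ is connected and has convex boundary. Choose a contact handle decomposition of $E$ relative to $T$, ordered by index [JZ, §3].

Since $E$ is connected, its 0-handles cancel against a forest of 1-handles. Since $\partial M^\circ\neq\emptyset$, the same argument turned upside down cancels its 3-handles. Let $\Phi_N$ be the composite of the maps $\iota$ for the remaining handles, followed in the knot case by the map of Lemma 4.3. The same handles serve for every $N$.

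Part (a) follows from (F3) and Lemma 4.3. Part (b) follows by applying Lemma 4.4 to each handle. ∎

## 5. The computation in the solid torus

Identify $T$ with $\mathbb R^2/\mathbb Z^2$ so that $\lambda=(1,0)$ and $\mu=(0,1)$. The standard orientation of the plane is opposite to the boundary orientation of $V$. This is the correct orientation for a Heegaard surface with the solid torus on its $\beta$ side.

Let $\alpha$ be the image of the horizontal axis. Let $\Sigma$ be $T$ minus two tiny discs, just above and just below the origin. For $s=a/b$, let $\beta_s$ be a straight circle of direction $(b,a)$ that misses a small disc about the origin containing both punctures. Then $(\Sigma,\alpha,\beta_s)$ describes a lens space minus the core of its $\alpha$ solid torus, with two sutures parallel to $\alpha$. This sutured manifold is $V_s$.

Cut $\alpha$ at the origin to obtain the interval $(0,1)$. There is exactly one generator in each subinterval $(j/a,(j+1)/a)$, for $0\le j<a$.

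**Lemma 5.1.** *The group $SFH(-V_s)$ has a basis $g_{s,u}$ with one element for each Euler number $u\equiv a-1\pmod 2$ such that $|u|<a$. A tight structure $\zeta$ has $EH(\zeta)=g_{s,e(\zeta)}$. There is an affine bijection $(0,1)\to(-1,1)$, independent of $s$, that carries the subinterval containing $g_{s,u}$ to $J(s,u)$.*

*Proof.* Go along $\alpha$ from the $j$-th generator to the $(j+1)$-st, and return along $\beta_s$. On a lift of this loop, $ax-by$ increases by $1$. So the loop meets $D_s$ algebraically once, with a sign independent of $j$ and $s$. Consecutive generators therefore have Euler numbers differing by $2\kappa$, for a universal sign $\kappa$. In particular the differential vanishes.

The structure $\xi|_V$ has nonzero $EH$ by (F4). For finite $s$, use the description in §2.1. The $(+1)$-surgeries on parallel push-offs amount to a contact $1/k$-surgery for some $k\geq 1$ [DG]. The resulting solid torus is again a standard Legendrian neighbourhood. The remaining surgeries are Legendrian. So $EH(\zeta)\ne0$ by (F4).

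By Lemma 2.1, the Euler numbers $\pm(a-1)$ therefore both occur. As there are only $a$ generators, the $j$-th has Euler number $\kappa(2j+1-a)$. The affine map is $x\mapsto\kappa(2x-1)$. ∎

Set $g_{s,u}=0$ when $|u|\ge a$.

**Lemma 5.2.** *For any descending path and any coherent sequence $\mathbf u$,*
$$F_{X_V,\mathfrak t(\mathbf u)}(g_{s_0,u_0})=g_{s_\ell,u_\ell}.$$

*Proof.* By (2) and the composition law, it suffices to treat one step $s>s'$. The triple $(\Sigma,\beta_{s'},\beta_s,\alpha)$ is subordinate to this surgery. A periodic domain has no boundary on $\alpha$, because there are punctures on both sides of it. The other two curves are independent in homology. So there are no nonzero periodic domains, and the triple is admissible.

Let $g,g'$ be the two generators in question. Their subintervals overlap. Translate the curves so that $g$ and $g'$ are distinct points of the overlap, taking the punctures small enough. Lift both points to $(0,1)\times\{0\}$. The lines through them of slopes $s$ and $s'$ form a triangle with the horizontal axis. Since $s>s'>0$, its sides occur in the clockwise order $\beta_{s'},\beta_s,\alpha$, whichever of $g,g'$ lies to the left.

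Write $s=a/b$, and suppose that $g$ lies in the $j$-th subinterval. All three vertices lie in the strip
$$j<ax-by<j+1 .$$
This strip is convex and contains no lattice point. So the triangle misses the punctures. By the Riemann mapping theorem it contributes once.

Any holomorphic triangle from $g$ to $g'$ lifts to a Euclidean triangle with a vertex at our lift of $g$. If it uses a different lift of $g'$, its horizontal side passes through a lattice point, and it covers a puncture. So the coefficient of $g'$ is exactly $1$. By (2), the Spin$^c$ structure of the triangle is determined by its two ends, so it is the required one. No other generator has the same Euler number as $g'$. ∎

**Lemma 5.3.** *For the path from $\infty$ to $r=[k_1,\dots,k_\ell]$ and every $\mathbf u$ with $u_0=0$,*
$$F_{X_V,\mathfrak t(\mathbf u)}(g_{\infty,0})=\varepsilon\, g_{r,u_\ell}.$$
*Here $\varepsilon\in\{0,1\}$ records whether the map of the chain cobordism $C$ is nonzero. If $\mathbf u$ is coherent, then $\varepsilon=1$.*

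*Proof.* Attach the handles along the chain $k_2,\dots,k_\ell$ first. They lie in a ball and change $V$ to $V\#\Lambda$, where $\Lambda$ is a lens space. Let $W$ be the cobordism given by the remaining handle.

The sutured manifold $V$ is a product, with an annulus as Heegaard diagram. Hence $SFH(-(V\#\Lambda))=\widehat{HF}(-\Lambda)$, and the first map is the map of $C$. It sends $g_{\infty,0}$ to $\varepsilon\vartheta$, where $\vartheta$ generates the relevant rank-one summand. Since $H^1(V\#\Lambda,T)=0$, the composition law has one term:
$$F_{X_V,\mathfrak t(\mathbf u)}(g_{\infty,0})=\varepsilon\,F_{W,\mathfrak t(\mathbf u)|_W}(\vartheta).$$

Two Spin$^c$ structures on $W$ that agree on $V_r$ differ by a multiple of the Poincaré dual of the core of the handle. The attaching circle projects to a generator of $H_1(V)$. So a nonzero multiple changes the Euler number on the summand $V$, which is $u_0=0$. Thus $\mathfrak t(\mathbf u)|_W$, and with it $F_W(\vartheta)$, depends only on $u_\ell$.

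If $|u_\ell|\ge p$, the target summand is zero. Otherwise, apply Lemma 5.2 to any coherent sequence ending in $u_\ell$. This shows that $F_W(\vartheta)=g_{r,u_\ell}$, and that $\varepsilon=1$ for that sequence. ∎

## 6. Proofs of Theorems A, B and C

*Proof of Theorem B.* For disjoint unions, sutured complexes and triangle maps are tensor products. Let $V'$ be the union of the surgery tori, and define
$$\mathcal I_e=\Phi_{V'}(g_{r_1,e_1}\otimes\dots\otimes g_{r_m,e_m}).$$
Parts 1 and 2 follow from Lemma 5.1 and Proposition 4.1(a). For the same reason, $\mathcal I=\Phi_V(g_{\infty,0}\otimes\dots\otimes g_{\infty,0})$.

Apply Proposition 4.1(b) to this element. Only structures with all $u_0=0$ contribute. Lemma 2.2 lists those that extend to $\mathfrak s$, and Lemma 5.3 evaluates each term. They all agree with $\mathfrak s$ on the $C_j$, so each term carries the factor $\varepsilon(\mathfrak s)$. This gives part 3. ∎

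*Proof of Theorem A.* For each component choose a coherent sequence ending in $e(\zeta_j)$. It necessarily starts with $u_0=0$. Put $\mathfrak s=\mathfrak s(\mathbf u)$. By Lemma 5.3, $\varepsilon(\mathfrak s)=1$.

The term $n=0$ in Theorem B is $\mathcal I'$. If $n\ne0$, condition $(*)$ gives a $j$ with
$$|e(\zeta_j)+2q_jn_j|\ge2p_j-(p_j-1)>p_j,$$
so that term vanishes. The Chern class formula is (3). ∎

**Remark.** Suppose all the $S_j$ are rationally null-homologous. Then $\mathfrak s$ is determined by its restriction to $M$ and the numbers (3). So, for fixed coefficients, $\mathcal I'$ depends only on $\mathcal I$, the smooth framed link $S\subset M\setminus L$, its rotation numbers, and the $e(\zeta_j)$. In particular $\mathcal I=0$ implies $\mathcal I'=0$. This extends [W, Corollary 1.6].

*Proof of Theorem C.* If $r\le d$, Theorem A applies. Suppose $r=p/q>d$, so that $r>1$. We first show that the classes $\mathcal I_e$ with $|e|<p$ are linearly independent.

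Let $M_1$ be the result of contact $(+1)$-surgery, with invariant $\mathcal J\ne0$. The fractions in $[1,r]$ with denominator at most $q$ form a descending path from $r$ to $1$. Let $X^*:M'\to M_1$ be the corresponding cobordism.

Some closed oriented surface in $M$ meets $S$ algebraically $d$ times. Hence $d\mu=0$ in the homology of the exterior of $S$. Since $\mu$ generates $H_1(V_1)$, every class in $H^1(M_1,\partial M_1)$ vanishes on $V_1$. Apply the argument of Lemma 2.2 to $X^*$ turned upside down. It shows that $\mathfrak t\mapsto\mathfrak t\cup\xi$ is injective on structures with Euler number $0$ on $V_1$. These are the only structures that can induce nonzero maps.

For $|e|<p$, let $\mathfrak t_e$ come from a coherent sequence starting at $e$. Its map kills $g_{r,e'}$ for $e'\ne e$, because that generator lies in a different summand. Proposition 4.1 and Lemma 5.2 now give
$$F_{X^*,\mathfrak t_e\cup\xi}(\mathcal I_{e'})=\delta_{ee'}\,\mathcal J .$$
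This proves independence.

If $\mathfrak s$ does not extend $\mathfrak s_\xi$, then $F_{X,\mathfrak s}(\mathcal I)=0$. Otherwise, by Theorem B, $F_{X,\mathfrak s}(\mathcal I)$ is zero or the sum of the $\mathcal I_e$ over a full residue class modulo $2qd$. Since $qd\le p-1$, a sum that contains $\mathcal I_{p-1}$ also contains the independent class $\mathcal I_{p-1-2qd}$. So no such sum equals $\mathcal I_{p-1}$, which is the invariant of $\xi_r^-$.

For the examples, take a Legendrian link $K\cup K'\subset S^3$ with
$$\operatorname{lk}(K,K')=d,\qquad \operatorname{tb}(K)=0,\qquad\operatorname{tb}(K')=1-d^2 .$$
Such a link exists: connected sums with maximal right-handed trefoils raise $\operatorname{tb}$, and stabilizations lower it by one. Let $M$ be Legendrian surgery on this link. Then $H_1(M)=\mathbb Z$ is generated by the meridian of $K'$, and a Legendrian push-off $S$ of $K$ represents $d$ times this generator.

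Contact $(+1)$-surgery on $S$ cancels the surgery on $K$ [DG]. The result is Stein fillable, so its contact invariant is nonzero. For the knot invariants, let $L$ be a standard unknot in a Darboux ball. Its LOSS invariants equal the contact invariant under $HFK^-=\widehat{HF}[U]$ and $\widehat{HFK}=\widehat{HF}$. ∎

## 7. Proof of Theorem D

### The mapping cone

Let $\bar K$ be the mirror of $K$, so that $-M'=S^3_{-P/q}(\bar K)$. We use the following form of the rational surgery formula [MT, Theorem 1.4].

The group $\widehat{HF}(-M')$ is the homology of a mapping cone with one copy $(k,\widehat B)$ of $\widehat{CF}(S^3)$ for each $k\in\mathbb Z$. The $k$-th source is $\widehat A_{\lfloor k/q\rfloor}(\bar K)$. It maps by $v$ to $(k,\widehat B)$ and by $h$ to $(k-P,\widehat B)$. Write $b_m$ for the generator of $H_*(k,\widehat B)$, where
$$m=2k+P-q+1 .$$
Let $W$ be the cobordism from the lens space to $M'$ given by the handle along $K$. In the Spin$^c$ structure with Chern number $m$ on a generator of $H_2(W)$, the map of $-W$ sends the generator to the class of $b_m$.

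Factor $X=C\cup W$ and apply Theorem A. The map of $C$ is nonzero by Lemma 5.3. The class $\widetilde\Omega$ can be represented in $W$ and runs $q$ times over its handle, so it generates $H_2(W)$. Therefore $c(\xi')$ is the class of $b_m$ with
$$m=\pm(q\operatorname{rot}(K)+e).$$
The sign will not matter. This class is nonzero exactly when $b_m$ is not in the image of $v+h$ on homology.

### The maps $v$ and $h$

Put $\bar\nu=\nu(\bar K)$. On $H_*(\widehat A_s)$, the map $v$ is nonzero exactly when $s\ge\bar\nu$, and $h$ is nonzero exactly when $s\le-\bar\nu$. We have $\bar\nu=1-\tau(K)$ if $\epsilon(K)=1$, and $\bar\nu=-\tau(K)$ otherwise. Also $\epsilon(K)=0$ implies $\tau(K)=0$ [H].

*Claim.* If $v$ and $h$ are both nonzero on $H_*(\widehat A_s)$, they are equal when $\epsilon(K)=0$ and linearly independent otherwise.

Over $\mathbb F[U_1,U_2]/(U_1U_2)$, the knot complex is homotopy equivalent to the direct sum of a standard complex and a complex with trivial vertical and horizontal homology [DHST, §6]. Both maps vanish on the homology of the second summand. The standard complex has a basis $x_0,\dots,x_n$. Consecutive elements are joined by arrows, weighted alternately by positive powers of $U_1$ and $U_2$. We have $n=0$ exactly when $\epsilon=0$, and the claim is clear in that case.

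Suppose $n>0$. The complex $\widehat A_s$ is the part in Alexander grading $s$, and has one basis element for each $x_i$. When nonzero, $v$ and $h$ are given by the coefficients of the two different end elements. No basis element is divisible by both variables, so none is the target of two arrows. The coboundaries are therefore spanned by dual basis vectors. Two distinct dual basis vectors that are nonzero in cohomology are then independent. This proves the claim.

### The case $\epsilon(K)\neq0$

By the claim, the image is spanned by those $b_m$ that are hit by a nonzero $v$ or $h$. Put $R=P-q(1-2\bar\nu)$. The map $v$ hits $b_m$ exactly when $k\ge q\bar\nu$, that is, when $m>R$. The map $h$ hits it exactly when $\lfloor(k+P)/q\rfloor\le-\bar\nu$, that is, when $m<-R$. Since $m$ and $R$ have opposite parity, $b_m$ survives exactly when $|m|<R$.

If $\epsilon(K)=1$, then $R=P-q(2\tau(K)-1)$, which is the stated criterion.

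If $\epsilon(K)=-1$, then $R=P-q(2\tau(K)+1)$. By the bound $\operatorname{tb}+|\operatorname{rot}|\le2\tau-1$ of [P2], survival would imply
$$|e|<p+q\big(\operatorname{tb}(K)+|\operatorname{rot}(K)|-2\tau(K)-1\big)\le p-2q .$$
This contradicts Lemma 2.1, so $c(\xi')=0$.

### The case $\epsilon(K)=0$

Here $\tau=\bar\nu=0$. The cokernel is presented by the relations
$$b_m=0\quad(m>P+q\ \text{ or }\ m<-P-q),\qquad b_m=b_{m-2P}\quad(P-q<m<P+q).$$

If $P\ge0$, the relations of the second kind involve only indices of absolute value less than $P+q$. So $b_m$ survives exactly when $|m|<P+q$, which is the stated criterion.

Suppose $P<0$. For $m>P-q$, the element $b_m$ is zero or equals $b_{m+2|P|}$. Iterating shows that it is zero. Symmetrically, $b_m=0$ for $m<q-P$. These two ranges cover all $m$, so $c(\xi')=0$. ∎
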